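# SCHUR QUADRICS AND LOGARITHMIC BUNDLES BY INTERPOLATION

Claude

*Autonomous unpublished manuscript*

On a smooth complex cubic surface $\Sigma\subset P^3$ choose a *double-six*: two sextuples $l_1,\dots,l_6$ and $l'_1,\dots,l'_6$, each made of disjoint lines, such that $l_i$ meets $l'_j$ exactly when $i\ne j$. A theorem of Schur [S] attaches to it a unique quadric $Q$, the *Schur quadric*, whose polarity exchanges $l_i$ and $l'_i$ for every $i$. Dolgachev and Kapranov [DK2] found that $Q$ comes from a cup-product.

The purpose of this note is to give a short direct proof of their result.

Here is the setting. Let $\pi:\Sigma\to P^2$ contract the lines $l_i$ to points $p_i$. These points correspond to lines $H_i$ in the dual plane $\check P^2$, whose union $\mathcal H$ has normal crossings. Put
$$E=\Omega^1_{\check P^2}(\log\mathcal H)(-2).$$
Following Hulek [Hu], call a line $l\subset\check P^2$ a *jumping line of the second kind* (JLSK) if $E$ has a non-zero section on the first infinitesimal neighborhood $l^{(1)}$ of $l$. The JLSK form a curve $C(E)\subset P^2$.

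**Theorem 1 (Dolgachev–Kapranov).** *Let $M=H^1(\check P^2,E(-1))$.*

*(a) There is a canonical identification of the ambient space $P^3$ of $\Sigma$ with $P(M^*)$.*

*(b) Under it, $Q$ is dual to the quadric in $P(M)$ defined by the cup-product*
$$B:M\otimes M\to H^2\bigl(({\textstyle\bigwedge^2}E)(-2)\bigr)=H^2(\mathcal O(-3))=\mathbf C.$$

*(c) One has $\pi(\Sigma\cap Q)=C(E)$, both as sets and as divisors.*

The only earlier proof known to us is that of [DK2]. It specializes a theory developed there for arbitrary $c_2$, which we do not reprove. That route uses the stability of $E$ and its jumping lines [DK1], Hulek's monads, a determinantal resolution of the scheme of jumping lines, and the embedding results of [DG] and [Gi]. A further argument with pencils of curves identifies the lines $l'_i$.

We replace all of this by one formula. The space $M$ has an evident presentation by generators and relations. Send each generator to a cubic of the form "conic through five of the $p_i$, plus a line through the sixth". The relations then hold by Lagrange interpolation, and the double-six can be read off from the generators. The only inputs are the plane model of a cubic surface, three standard exact sequences and Serre duality. Schur's theorem is proved along the way.

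Two ideas are taken from the earlier work. The symmetry (1.4) below is Hulek's, and it is used to obtain orthogonality in [DK2], Theorem 2.17. The description of JLSK by a tangency condition is in [DK2], nn. 1.4–1.5. Reducible cubics of the above form are classical and also occur in [DK2], n. 0.10. Our contribution is the explicit isomorphism of Proposition 2.1 and the shortcut it provides.

In §0 we collect what is needed about plane sections of $\Sigma$. In §1 we compute $M$. Theorem 1 is proved in §2. In §3, which is not needed for the proof, we derive closed formulas for $B$ and $C(E)$ and work out an example.

## §0. Cubic surfaces and their plane sections.

**0.1.** Write $\check P^2=P(V)$ and $P^2=P(V^*)$, where $\dim V=3$ and $P(\cdot)$ is the space of one-dimensional subspaces. Let $f_i\in V^*$ represent $p_i$, so that $H_i=\{f_i=0\}$, and put $Z=\{p_1,\dots,p_6\}$. Fix a volume form $[\,\cdot,\cdot,\cdot\,]$ on $V^*$. We use the following standard facts ([H], Ch. V, §4; [D2], Ch. 9).

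The map $\pi$ is the blow-up of $Z$. No three of the $p_i$ are collinear, and no conic contains all six. The space $W$ of cubic forms on $V^*$ vanishing on $Z$ has dimension 4, and $P^3=P(W^*)$. For $[\lambda]\notin Z$, the point $\pi^{-1}([\lambda])$ is represented by the non-zero functional $\mathrm{ev}_\lambda:F\mapsto F(\lambda)$. The plane given by $F\in W$ cuts out on $\Sigma$ the divisor $\pi^*\{F=0\}-\sum l_i$. In particular, it contains $l_i$ if $F$ is singular at $p_i$.

The line $l'_i$ is the proper transform of the conic through $Z-\{p_i\}$. The other 15 lines on $\Sigma$ are the proper transforms $m_{ij}$ of the lines $p_ip_j$, and $m_{ij}$ meets $l'_k$ only for $k=i,j$.

It follows that *no line in $P^3$ meets all six $l'_k$.* Indeed, such a line would have six points on $\Sigma$ and would therefore lie on $\Sigma$. But each of the 27 lines misses some $l'_k$.

**0.2.** Since $Z$ lies on no conic, there are unique quadratic forms $q_1,\dots,q_6$ on $V^*$ with $q_i(f_j)=\delta_{ij}$. Every quadratic form $\varphi$ satisfies the interpolation formula
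$$\varphi(x)=\sum_i\varphi(f_i)\,q_i(x).\tag{0.1}$$
For $\lambda\in V^*$ define a cubic form
$$F_{i,\lambda}(x)=q_i(x)\,[x,f_i,\lambda].\tag{0.2}$$
It belongs to $W$, depends linearly on $\lambda$, and is zero exactly when $\lambda\in\mathbf Cf_i$.

Let $W_i,W'_i\subset W$ be the two-dimensional spaces of equations of $l_i$ and $l'_i$. Since $l'_j$ and $l'_k$ are skew, $W=W'_j\oplus W'_k$ for $j\ne k$.

**0.3. Lemma.**

*(a) $\sum_iF_{i,Af_i}=0$ for every $A\in\mathrm{End}(V^*)$.*

*(b) $W'_i=\{F_{i,\lambda}:\lambda\in V^*\}$, and $W_i$ is spanned by the $F_{j,f_i}$ with $j\ne i$.*

*(c) For $[\lambda]\notin Z$, the forms $F_{1,\lambda},\dots,F_{6,\lambda}$ span the hyperplane $\mathrm{Ker}(\mathrm{ev}_\lambda)$.*

*Proof.* (a) Fix $x$ and apply (0.1) to the quadratic form $y\mapsto[x,y,Ay]$ at $y=x$:
$$\sum_iq_i(x)\,[x,f_i,Af_i]=[x,x,Ax]=0.$$

(b) The $F_{i,\lambda}$ form a two-dimensional space and vanish on the conic $q_i=0$. This gives the first assertion. For $j\neq i$, both factors of $F_{j,f_i}$ vanish at $p_i$, so $F_{j,f_i}\in W_i$. Any two of these forms are independent, being non-zero elements of different spaces $W'_j$.

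(c) The six forms are non-zero and vanish at $\lambda$. If they spanned a space of dimension at most 2, the six corresponding planes would contain a common line. This line would be coplanar with each $l'_i$ and so would meet all of them, contrary to n. 0.1. ∎

The next lemma is the uniqueness half of Schur's theorem. Existence will come from §2.

**0.4. Lemma.** *Let $G_0,G$ be symmetric bilinear forms on $W^*$, for each of which $l_i$ is orthogonal to $l'_i$ for all $i$. If $G_0$ is non-degenerate, then $G$ is a multiple of $G_0$.*

*Proof.* Regard the lines as two-dimensional subspaces of $W^*$, and write $G(u,v)=G_0(Tu,v)$. Since $l_i$ and $l'_i$ are each other's $G_0$-orthogonals, $T$ preserves all twelve subspaces. Each of them meets five others, in five distinct eigenlines of $T$, so $T$ is a scalar on each. The scalars on $l_1$ and $l_2$ agree because both meet $l'_3$. Finally, $W^*=l_1\oplus l_2$. ∎

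## §1. The cohomology of the logarithmic bundle.

In this section we use only that no three of the $p_i$ are collinear.

**1.1.** The bundle $\Omega^1(\log\mathcal H)$ has rank 2 and determinant $\mathcal O(-3+6)=\mathcal O(3)$. Hence $E(-1)=\Omega^1(\log\mathcal H)(-3)$ is isomorphic to its dual $\Omega^1(\log\mathcal H)^*$, the sheaf of vector fields tangent to all the $H_i$. This isomorphism is canonical up to a scalar. With $\Theta$ the tangent bundle, we obtain the standard sequence (cf. [D1], §2; [FMV], §1)
$$0\to E(-1)\to\Theta\to\bigoplus_i\mathcal O_{H_i}(1)\to0,\qquad\theta\mapsto\bigl(\theta(f_i)|_{H_i}\bigr)_i.\tag{1.1}$$
It is exact on the right because $\mathcal H$ has normal crossings.

The Euler sequence gives
$$H^0(\Theta(-1))=V,\qquad H^0(\Theta)=\mathrm{End}(V^*)/\mathbf C,\qquad H^1(\Theta(-1))=H^1(\Theta)=0.$$
Put $N=H^1(E(-2))$. Taking cohomology in (1.1) and in its twist by $\mathcal O(-1)$, we find
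$$N=\mathbf C^6\big/\{(f_i(v))_i:v\in V\},\qquad M=\Bigl(\bigoplus_iV^*/\mathbf Cf_i\Bigr)\Big/\{(Af_i)_i:A\in\mathrm{End}(V^*)\}.\tag{1.2}$$
Thus $\dim N=3$. An operator having all the $f_i$ as eigenvectors is a scalar, so $\dim M=12-8=4$.

Let $e_1,\dots,e_6\in N$ be the classes of the standard basis vectors. Multiplication by $\lambda\in V^*$ maps $N$ to $M$ and commutes with the connecting homomorphisms. So $\lambda e_i$ is the class of $\lambda$ placed in the $i$-th summand. We have proved the following.

**1.2. Proposition.** *The four-dimensional space $M$ is generated by the elements $\lambda e_i$, linear in $\lambda\in V^*$, with defining relations*
$$f_ie_i=0,\qquad\sum_i(Af_i)\,e_i=0\quad(A\in\mathrm{End}(V^*)).\tag{1.3}$$

**1.3.** Since $\bigwedge^2E=\mathcal O(-1)$, Serre duality says that the cup-products
$$B:M\otimes M\to\mathbf C,\qquad\langle\ ,\ \rangle:N\otimes H^1(E)\to\mathbf C$$
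are perfect pairings. The form $B$ is symmetric, because the cup-product in degree one and the wedge product are both skew. Cup-products commute with multiplication by linear forms, so for $n,n'\in N$ and $\lambda,\mu\in V^*$ we have
$$B(\lambda n,\mu n')=\langle n,\lambda\mu n'\rangle=B(\mu n,\lambda n').\tag{1.4}$$

**1.4.** The residue sequence $0\to\Omega^1(-2)\to E\to\bigoplus\mathcal O_{H_i}(-2)\to0$ shows that $H^0(E)=0$. For the line $l=\{\lambda=0\}$, the sequence $0\to E(-2)\xrightarrow{\lambda^2}E\to E|_{l^{(1)}}\to0$ therefore gives
$$H^0(E|_{l^{(1)}})=\mathrm{Ker}\{\lambda^2:N\to H^1(E)\}.$$
So the JLSK are the zeros of the determinant of this map, and this determinant defines $C(E)$ as a divisor. By (1.4) it equals, up to a non-zero constant,
$$D(\lambda)=\det\bigl(B(\lambda n_r,\lambda n_s)\bigr)_{1\le r,s\le3},\tag{1.5}$$
where $n_1,n_2,n_3$ is a basis of $N$.

This is the definition of $C(E)$ in [DK2], n. 1.4. The introduction of that paper instead describes a JLSK by the condition $E|_{l^{(1)}}\not\cong\mathcal O\oplus\mathcal O(-1)$. That wording is a slip: the split bundle has a section, so a general line satisfies the condition.

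## §2. The Schur quadric and the jumping lines.

The three propositions below are the three parts of Theorem 1.

**2.1. Proposition.** *The rule $\lambda e_i\mapsto F_{i,\lambda}$ defines an isomorphism $M\to W$, canonical up to a scalar. Hence $P^3=P(W^*)=P(M^*)$.*

*Proof.* The relations (1.3) are respected, since $F_{i,f_i}=0$ and by Lemma 0.3(a). The image contains $W'_1\oplus W'_2=W$, and both spaces have dimension 4.

Replacing $f_i$ by $tf_i$ divides both $e_i$ and $F_{i,\lambda}$ by $t$, and so does not change the map. The remaining choices, the volume form and the isomorphism in n. 1.1, affect it only by a scalar. ∎

From now on we identify $M$ with $W$. The quadric dual to $\{B=0\}$ is defined by the inverse form $B^{-1}$ on $W^*$.

**2.2. Proposition.** *For each $i$, the lines $l_i$ and $l'_i$ are orthogonal with respect to $B^{-1}$. Thus the Schur quadric exists, is unique, and is defined by $B^{-1}$.*

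*Proof.* By Lemma 0.3(b), $W'_i$ consists of the $\lambda e_i$, and $W_i$ is spanned by the $f_ie_j$. By (1.4) and (1.3),
$$B(\lambda e_i,f_ie_j)=B(f_ie_i,\lambda e_j)=0.$$
So the isomorphism $B:W\to W^*$ carries $W'_i$ onto the annihilator of $W_i$, which is $l_i$. In other words, $B^{-1}$ carries $l_i$ onto the space of equations of $l'_i$. Uniqueness is Lemma 0.4. ∎

**2.3. Proposition.** *There is a constant $c\ne0$ such that*
$$D(\lambda)=c^2\,B^{-1}(\mathrm{ev}_\lambda,\mathrm{ev}_\lambda).\tag{2.1}$$
*Consequently $\pi(\Sigma\cap Q)=C(E)$ as sets and $\pi_*(\Sigma\cap Q)=C(E)$ as divisors.*

*Proof.* Use a $B$-orthonormal basis of $W$, and let $a(\lambda)$ be the $4\times3$ matrix with columns $\lambda n_1,\lambda n_2,\lambda n_3$. Its signed maximal minors are the coordinates of a functional $\Delta(\lambda)\in W^*$, which is cubic in $\lambda$ and annihilates $\lambda N$. The Cauchy–Binet formula gives
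$$D(\lambda)=\det\bigl(a(\lambda)^ta(\lambda)\bigr)=B^{-1}(\Delta(\lambda),\Delta(\lambda)).$$
For $[\lambda]\notin Z$, Lemma 0.3(c) says that $\lambda N=\mathrm{Ker}(\mathrm{ev}_\lambda)$. Hence $\Delta(\lambda)$ is a non-zero multiple of $\mathrm{ev}_\lambda$. Both are cubic in $\lambda$, so their ratio is a regular function on $P^2-Z$, and therefore a constant $c\neq 0$. This proves (2.1).

The right side of (2.1) is the equation of $Q$ with cubics substituted for the coordinates. It is not identically zero, since $\Sigma\not\subset Q$. By n. 0.1,
$$\Sigma\cap Q=\pi^*C(E)-2\sum l_i$$
as divisors on $\Sigma$. This gives the equality of divisors, and the equality of sets outside $Z$. Finally, each $p_i$ lies on $C(E)$ because $\mathrm{ev}_{f_i}=0$, and it lies in $\pi(\Sigma\cap Q)$ because $Q$ meets the line $l_i$. ∎

This completes the proof of Theorem 1.

**2.4. Remark.** By Lemma 0.3(c), our embedding of $\Sigma$ in $P(M^*)$ sends $\pi^{-1}([\lambda])$ to the annihilator of $\lambda N$. So the identification in Proposition 2.1 is the same as that of [DK2], n. 1.5.

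## §3. Explicit formulas and an example.

**3.1.** This section uses only §1, so the points $p_i$ may now lie on a conic. Write $[ijk]=[f_i,f_j,f_k]$ and
$$\Pi_{ij}=\Pi_{ji}=\prod_{k\ne i,j}[ijk].$$
By (1.2), any three of the $e_i$ form a basis of $N$, since a vector $v$ killed by three of the $f_i$ is zero. Hence the $\lambda e_i$ with $i\le3$ span $M$, and so do the $\mu e_j$ with $j\ge4$. The following formula therefore determines $B$, and with it the Schur quadric.

**3.2. Proposition.** *There is a constant $\kappa\ne0$ such that, for all $i\ne j$,*
$$B(\lambda e_i,\mu e_j)=\kappa\,\frac{[f_i,f_j,\lambda]\,[f_i,f_j,\mu]}{\Pi_{ij}}.\tag{3.1}$$
*The curve $C(E)$ has the equation*
$$\det\left(\frac{[f_i,f_j,\lambda]^2}{\Pi_{ij}}\right)_{i=1,2,3;\ j=4,5,6}=0.\tag{3.2}$$

*Proof.* By (1.3) and (1.4), the left side of (3.1) is a symmetric form in $\lambda,\mu$ with $f_i$ and $f_j$ in its kernel. So (3.1) holds with some constant $\kappa_{ij}=\kappa_{ji}$ in place of $\kappa$.

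Let $\{i,j,k,r,s,t\}=\{1,\dots,6\}$. By (1.2) we have $\sum_u[iru]\,e_u=0$ in $N$. Multiply this relation by $f_t$ and pair it with $f_se_i$. Only the terms $u=j,k$ survive, and they give
$$-\frac{\kappa_{ij}}{[ijk]}+\frac{\kappa_{ik}}{[ijk]}=0.$$
Thus all the $\kappa_{ij}$ are equal. They are non-zero by n. 3.1, since $B\ne0$.

To obtain (3.2), compute (1.5) with the basis $e_1,e_2,e_3$ in the first argument and $e_4,e_5,e_6$ in the second. This changes the determinant only by a non-zero factor. ∎

**3.3. Six points on a conic.** Let $f_i=(1,t_i,t_i^2)$ and $R(t)=\prod(t-t_i)$. For $\lambda=(\lambda_0,\lambda_1,\lambda_2)$ put
$$b_\lambda(s,t)=\lambda_0st-\lambda_1(s+t)+\lambda_2.$$
Then
$$[f_i,f_j,\lambda]=(t_j-t_i)\,b_\lambda(t_i,t_j),\qquad\Pi_{ij}=-(t_j-t_i)^2R'(t_i)R'(t_j).$$
After rescaling rows and columns, the matrix in (3.2) becomes $\bigl(b_\lambda(t_i,t_j)^2\bigr)$. This is a matrix, in bases independent of $\lambda$, of the symmetric square of a binary bilinear form with determinant $\lambda_0\lambda_2-\lambda_1^2$. So the equation of $C(E)$ is
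$$(\lambda_0\lambda_2-\lambda_1^2)^3=0.$$
We recover the triple conic of [DK2], n. 4.4.
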